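\documentstyle[preprint,aps]{revtex}

\begin{document}

\draft

\title{Quadratic temperature law for the mixed-state penetration depth
of a d-wave superconductor}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}

We study the magnetic field distribution of a clean d-wave vortex lattice
at low fields, keeping the non-linearity and the non-locality of the nodal
current response to all orders. For the square lattice with axes along the
gap nodes, we prove within quasiclassical theory that the thermal change of
the effective penetration depth is proportional to $T^2/\sqrt{H}$ at low
temperatures. The coefficient is an integral over quasiparticle Fermi
pockets. We show that it is finite and give an explicit positive lower
bound. We also confine the $\sqrt{H}$ correction to the principal form
factor to an interval which excludes both the non-local London value and
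the Doppler-shift value.

\end{abstract}

Muon spin rotation ($\mu$SR) measures the distribution of the magnetic
field in the mixed state of a type-II superconductor. For
$H_{c1}\ll H\ll H_{c2}$, London theory gives the Fourier components
$h_{\bf G}=H/\lambda^2G^2$, so that the variance $\langle\Delta h^2\rangle$
is proportional to $\lambda^{-4}$. When London theory fails, this relation
is kept as the definition of an effective penetration depth:
\begin{equation}
\lambda_0^4/\lambda_{eff}^4=
\langle\Delta h^2\rangle/\langle\Delta h^2\rangle_L .
\label{eq:def}
\end{equation}
The denominator is the London variance for the same lattice and for the
zero-field, zero-temperature depth $\lambda_0$. In a d-wave superconductor
the failure comes early, because the response of electrons near the gap
nodes is neither linear\cite{yip,volovik} nor local\cite{kosztin}.

Wang and MacDonald\cite{wang} solved the Bogoliubov-de Gennes equations
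numerically at $H\simeq0.04H_{c2}$. They found that $\lambda_{eff}$ grows
with field, and that its linear temperature dependence gives way to a $T^2$
dependence below $k_BT^*\sim\Delta_0\sqrt{H/H_{c2}}$. Analytic work has
treated the two nodal effects separately. The Doppler-shift
approximation\cite{volovik,vekhter} is local, the non-local London
model\cite{faa} is linear, and Ref.~\cite{aaf} combines them by assuming
that they add. From the non-local model Amin, Franz and Affleck\cite{afa}
obtained a $T^3$ law. Their argument assumes that no reciprocal lattice
vector points along a node; if one does, the model retains a term linear in
$T$. None of these approximations is controlled, since for vortex spacing
$a$ the Doppler energy and the energy scale of non-locality are both
$\hbar v_F/a$. Quasiclassical calculations of the field distribution which
contain both effects have been numerical\cite{ichioka}.

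In this article we keep both effects exactly, to leading order in
$\sqrt{H/H_{c2}}$. We consider the square lattice with nearest neighbors
along the nodes, $a^2=\Phi_0/H$. With $\xi_0=\hbar v_F/\pi\Delta_0$, the
leading correction has the expected\cite{simon} scaling form
\begin{equation}
\frac{\lambda_0^2}{\lambda_{eff}^2}=1-\frac{\xi_0}{a}F(\tau),
\qquad \tau=\frac{k_BTa}{\hbar v_F}.
\label{eq:scaling}
\end{equation}
Our main result is that, as $\tau\to0$,
\begin{equation}
F(\tau)=F(0)+C\tau^2+o(\tau^2),\qquad
1.88\simeq\frac{\pi^3}{18K}\le C<\infty ,
\label{eq:main}
\end{equation}
where $K=0.9159\ldots$ is Catalan's constant. We also show that at $T=0$
the principal Fourier component, $G=2\pi/a$, is reduced from its London
value by a factor $1-\phi\,\xi_0/a$, with
\begin{equation}
1.467\simeq\pi^2/4-1\le\phi\le2 .
\label{eq:phi}
\end{equation}
The reduction to Eq.(\ref{eq:scaling}) is an asymptotic expansion of the
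usual kind\cite{remark1}. Given that reduction, Eqs.(\ref{eq:main}) and
(\ref{eq:phi}) are proved without further approximation.

We start from the Eilenberger equations\cite{eilenberger} for a clean
superconductor with a cylindrical Fermi surface and gap
$\Delta_0\cos2\varphi$. Lengths are measured in units of $a$ and energies
in units of $\hbar v_F/a$. The $x$ and $y$ axes lie along the nodes, and
the vortices sit at integer points. Let ${\bf p}$ be half the
gauge-invariant phase gradient, so that the London current is $J_0{\bf p}$.
Outside the cores and away from the nodes, the gradient expansion corrects
this current at relative order $(\xi_0/a)^2$. The cores cover a fraction of
the area of the same order. The leading correction therefore comes from the
sectors of angular width $\sim\xi_0/a$ around the nodes. There we may use
the London order parameter, take the trajectories along the node, and
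linearize the gap, whose value we call $m$. Such one-dimensional problems
were used by Mel'nikov\cite{melnikov} to study the spectrum. On the line at
height $y$, with $V=p_x$,
\begin{equation}
\partial_x\hat g=[(\omega+iV)\sigma_3+m\sigma_1,\hat g],\qquad \hat g^2=1 .
\label{eq:eil}
\end{equation}
Write $g=\hat g_{11}$ and $j_m=2\pi\tau\sum_{\omega>0}{\rm Im}\,g$, the sum
being over Matsubara frequencies. The current is twice the Fermi surface
average of $J_0\hat{\bf v}j_m$. The two nodes on the $x$ axis then give
\begin{equation}
J_x=J_0\Bigl(V-\frac{\xi_0}{a}\rho\Bigr),\qquad
\rho=\int_{-\infty}^{\infty}dm\,(V-j_m).
\label{eq:rho}
\end{equation}
For uniform flow this reproduces the known results $\rho=\pi V|V|/2$ at
$\tau=0$ and $\rho=(2\pi\ln2)\tau V$ at $\tau\gg|V|$.

Only the transverse current $J^T$ produces a field, and
$\langle\Delta h^2\rangle\propto\sum_{\bf G}|J^T_{\bf G}|^2/G^2$. The
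first-order adjustment of the phase adds a longitudinal current and drops
out. The two nodal axes contribute equally, so
\begin{equation}
F=\frac{\langle w\rho\rangle}{\langle wV\rangle},\qquad
w=(-\nabla^2)^{-1}V,\qquad
\langle wV\rangle=\pi^2\sum_{{\bf G}\ne0}\frac{G_y^2}{G^6}=\frac{K}{48},
\label{eq:F}
\end{equation}
where brackets denote cell averages. By reflection symmetry we need only
$0<y<1/2$. Put $t=1-2y$, and let a bar denote the average over $x$. The
averages and the Fourier coefficients in $x$ are
\begin{equation}
\theta\equiv\bar V=\frac{\pi t}{2},\qquad
\bar w=\frac{\pi}{48}t(1-t^2),\qquad
V_l=\frac{\pi}{2}\frac{\sinh vt}{\sinh v},\qquad
w_l=-\frac{\partial_vV_l}{8v},
\label{eq:harm}
\end{equation}
with $v=\pi|l|$. In terms of the periodic heat kernel $\vartheta$,
\[
V=-\pi\int_0^\infty du\,\vartheta(x,u)\,\partial_y\vartheta(y,u),
\]
and $w$ is the same integral with an extra factor $u$. Hence $V$ and $w$
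are positive. They are also {\it bell-shaped}, by which we mean even,
periodic and non-increasing on $0\le x\le1/2$. Convolution preserves this
property. The fact on which everything below rests is that
$\theta<\pi/2$, which expresses the presence of a single flux quantum in
each cell.

Let $M$ be the transfer matrix from $x$ to $x+1$ generated by
$(\omega+iV)\sigma_3+m\sigma_1$, with eigenvalues $e^{\pm\gamma}$. Then
$\hat g=(M-\cosh\gamma)/\sinh\gamma$ and $\bar g=\partial_\omega\gamma$. At
$\omega=0$ we write
\[
M=d+in(x)\sigma_3+\beta(x)\sigma_1+\eta(x)\sigma_2
\]
and expand in $m$, as in Lyapunov's treatment of Hill's equation. Let
$s=\pm1$ be a random function on $(x,x+1)$ with a random overall sign and
$N$ independent, uniformly placed sign changes. Denote its expectation by
$E_N$, and set $X=\int sV$, $Z=\int s$ and $Z_w=\int sw$. Then
\begin{eqnarray}
d&=&\sum_{N\,\rm even}\frac{m^N}{N!}E_N[\cos X],\qquad
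\beta(x)=\sum_{N\,\rm odd}\frac{m^N}{N!}E_N[\cos X],\nonumber\\
n(x)&=&\sum_{N\,\rm even}\frac{m^N}{N!}E_N[s(x)\sin X].
\label{eq:series}
\end{eqnarray}
Since $|X|\le\theta<\pi/2$, every term of $d$ is positive. Zero-energy
Bloch states therefore exist precisely for $|m|<m_c$, where $d(m_c)=1$.
They form a Fermi pocket with wavenumbers $\pm k$, $\cos k=d$.

For even $N$ the ensemble is translation invariant, and the average of $X$
over translations is $\theta Z$. Concavity of the cosine gives
$E_N[\cos X]\le E_N[\cos\theta Z]$, which is the value for uniform $V$.
Together with $\cos X\ge\cos\theta$ this yields
\begin{equation}
\cos\theta\cosh m\le d\le\cos\sqrt{\theta^2-m^2},\qquad m_c\ge\theta .
\label{eq:dbounds}
\end{equation}
At $T=0$, integrating $\bar g=\partial_\omega\gamma$ gives
$\bar V-\bar j_m={\rm Im}\,\gamma(0^+)$. By continuity from $m=0$, this
equals $k$ in the pocket and vanishes outside it. Thus
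$\bar\rho=A\equiv\int k\,dm$, and Eq.(\ref{eq:dbounds}) implies
\[
\pi\theta^2/2\le A\le-\pi\ln\cos\theta .
\]
The component ${\bf G}=(0,2\pi)$ involves only $\bar J_x$, so
\[
\phi=\frac{\int_0^{1/2}A\sin2\pi y\,dy}{\int_0^{1/2}\theta\sin2\pi y\,dy}
=\frac4\pi\int_0^{\pi/2}A\sin2\theta\,d\theta .
\]
Inserting the two bounds on $A$ proves Eq.(\ref{eq:phi}).

We now turn to the temperature dependence. At finite $\tau$, $\rho$ is the
zero-temperature result for the potential $V+\mu$, averaged over $\mu$ with
weight $-f'(\mu)$, where $f$ is the Fermi function\cite{maldague}. At $T=0$
we have $\partial_\mu j_m=1-{\rm Re}\,g(0^+)$. We therefore define
${\cal N}(\mu)=\int dm\,\overline{w\,{\rm Re}\,g(0^+)}$, evaluated for
$V+\mu$, and obtain
\begin{eqnarray}
F(\tau)-F(0)&=&\frac{96}{K}\int_0^\infty d\mu\,[-f'(\mu)]
\int_0^{1/2}dy\,S,\nonumber\\
S&=&\int_0^\mu d\mu_1\,[{\cal N}(\mu_1)-{\cal N}(-\mu_1)].
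\label{eq:S}
\end{eqnarray}
The Sommerfeld expansion, which we justify below, gives
\begin{equation}
C=\frac{16\pi^2}{K}\int_0^{1/2}Q\,dy,\qquad
Q=\partial_\mu{\cal N}\big|_{\mu=0},\qquad
{\cal N}=\int_{-m_c}^{m_c}\frac{n_w\,dm}{\sqrt{1-d^2}},
\label{eq:C}
\end{equation}
with $n_w=\overline{wn}$.

To differentiate ${\cal N}$, write it as a contour integral around
$[-m_c,m_c]$. Then use $\partial_\mu d=-\bar n$ and
\[
\partial_\mu n_w=z\equiv\sum_{N\,\rm even}\frac{m^N}{N!}E_N[ZZ_w\cos X].
\]
Let $\epsilon=d-\cos\theta$ and $D=d^2-\cos^2\theta$, and from now on let
primes denote $m$ derivatives. Adding the total derivative of
$D\bar nn_w/(d'\sin^2\theta\sqrt{1-d^2})$ removes the $(1-d^2)^{-3/2}$
singularity and leaves
\begin{equation}
Q=\int_{-m_c}^{m_c}\frac{dm}{\sqrt{1-d^2}}
\Bigl[z+\frac{\bar nn_w}{\sin^2\theta}\,\frac{D}{\epsilon'}\,B\Bigr],\qquad
B=\frac{\bar n'}{\bar n}+\frac{n_w'}{n_w}+\frac{D'}{2D}
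-\frac{\epsilon''}{\epsilon'} .
\label{eq:Q}
\end{equation}
Neither term has an evident sign. We establish four properties which
together bound the integrand from below. The integrand is even, so we take
$m>0$. We write
\[
L=\coth m-\frac1m=2\sum_{l\ge1}r_l,\qquad r_l=\frac{m}{m^2+\pi^2l^2}.
\]

i) The functions $n(x)$ and $\beta(x)$ are bell-shaped. Indeed $M$ obeys
Eq.(\ref{eq:eil}), so
\begin{equation}
\partial_xn=2m\eta,\qquad \partial_x\beta=2V\eta,\qquad
\partial_x\eta=2mn-2V\beta .
\label{eq:ode}
\end{equation}
It follows that $(-\partial_x^2+4m^2-4V^2)\eta=2\beta\,\partial_xV\le0$ on
$(0,1/2)$, and $\eta$ vanishes at both ends by symmetry. The Calogero-Cohn
theorem\cite{calogero} states that $-\partial_x^2-U^2$ on a Dirichlet
half-line, with $U\ge0$ non-increasing, has at most $(2/\pi)\int U$ bound
states. Here $\int_0^{1/2}2V=\theta<\pi/2$, so there are none. Our operator
is then positive and obeys the maximum principle. Hence $\eta\le0$, which
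proves the claim. Chebyshev's inequality for similarly ordered functions
now gives $n_w\ge\bar w\bar n$.

ii) Both $\bar n'/\bar n$ and $n_w'/n_w$ are at least $7L/12$. Let $\Gamma$
be the bell-shaped kernel with Fourier coefficients $4m^2/(4m^2+q^2)$.
Equation (\ref{eq:ode}) gives $n=\Gamma*(V\beta)/m$, so that
\[
n_w=\int_0^1dx\,V\,\frac{\beta}{m}\,W,\qquad W=\Gamma*w .
\]
We have $W'=-\partial_x^2(\Gamma*W)/2m^3$. Since $V\beta$ and $\Gamma*W$
are bell-shaped, an integration by parts shows that the term containing
$W'$ makes a non-negative contribution to $n_w'$.

For the other term, take $N$ odd and consider
\[
\chi(x)=E_N[X^2]=\int_x^{x+1}\!dx_1\int_x^{x+1}\!dx_2\,
V(x_1)V(x_2)(1-2|x_1-x_2|)^N .
\]
This function is even, and on $(0,1/2)$
\[
\partial_x\chi=4V(x)\int_0^{1/2}d\zeta\,
[V(x-\zeta)-V(x+\zeta)](1-2\zeta)^N\ge0 .
\]
In $\int V\chi$, the three integration points divide the circle into arcs
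$\zeta_i$. Symmetrizing replaces the last factor by
$\frac13\sum_i\kappa_i^N$, where $\kappa_i=1-2\zeta_i$. The $\kappa_i$ lie
in $[-1,1]$ and sum to one, so at most one is negative. If none is, then
$\sum_i\kappa_i^N\le1$ at once. If $\kappa_3<0$, convexity gives
$\kappa_1^N+\kappa_2^N\le1+|\kappa_3|^N$, with the same conclusion. Thus
$\int V\chi\le\theta^3/3$. As $W$ and $\chi$ are oppositely ordered,
$\int VW\chi\le(\theta^2/3)\int VW$.

From $\cos X\ge1-X^2/2$ and $1-\theta^2/6>7/12$ we conclude that
\[
\frac7{12}\int VW\le\int VW\,E_N[\cos X]\le\int VW .
\]
At fixed $W$, the Taylor coefficients of $\int VW\beta/m$ therefore lie
between $7/12$ and $1$ times those of $(\sinh m/m)\int VW$. The logarithmic
derivative of $\sinh m/m$ is $L$, so the claim follows for $n_w$. Taking
$w=1$ gives it for $\bar n$. In particular
$\bar n\ge\bar n|_{m=0}=\sin\theta$.

iii) The function $\epsilon$ has the representation
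\begin{equation}
\epsilon=2m\sinh m\sum_{l\ge1}\frac{c_l}{m^2+\pi^2l^2},\qquad c_l\ge0 .
\label{eq:stieltjes}
\end{equation}
For $m=i\pi l$ the matrix $M$ belongs to $SU(2)$. In the interaction
picture with respect to $m\sigma_1$, it is $(-1)^l$ times the end point of
a path of length $\theta$ on the unit three-sphere, starting at the
identity. Hence $(-1)^ld(i\pi l)\ge\cos\theta$, and
$c_l\equiv(-1)^l\epsilon(i\pi l)\ge0$. Since $|d|\le e^{|{\rm Re}\,m|}$,
the function $\epsilon/(m\sinh m)$ is $O(1/|m|)$ on the circles
$|m|=\pi(l+1/2)$. It is regular at the origin, so it equals the sum of its
pole terms, which is Eq.(\ref{eq:stieltjes}).

Let $\ell=\epsilon'/\epsilon$. Let $u$ be the average of $2r_l$ with
weights proportional to the terms of the sum in Eq.(\ref{eq:stieltjes}).
Differentiating twice and using $r_l\le r_1$, we find
\begin{equation}
\ell=\frac2m+L-u,\qquad
\ell'\le-\frac2{m^2}+L'+\Bigl(4r_1-\frac1m\Bigr)u-u^2,\qquad
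0\le u\le2r_1\le L .
\label{eq:ell}
\end{equation}

iv) We have $z\ge\bar w(\cos\theta-3\epsilon/16)$. The quantity
\[
-\partial_v\frac{\sinh vt}{\sinh v}=\sum_{i\ge0}
\frac{v^{2i}(v\coth v-2i-1)}{(2i+1)!\,\sinh v}\,t^{2i+1}
\]
vanishes at $t=1$, and its coefficients change sign once, from positive to
negative. Dividing by $t(1-t^2)$ therefore gives a series with non-negative
coefficients. This series is largest at $t=1$, where it equals
$\frac12(\coth v-v/\sinh^2v)\le\frac12$. By Eq.(\ref{eq:harm}),
$0\le w_l\le3\bar w/2\pi|l|$, so
$\overline{(w-\bar w)^2}\le3\bar w^2/4$. Completing a square,
\[
ZZ_w\ge-\frac{(Z_w-\bar wZ)^2}{4\bar w}\ge-\frac{3\bar w}{16}.
\]
We use this in the terms of $z$ with $N\ge2$. The $N=0$ term is
$\bar w\cos\theta$, and the claim follows.

These properties combine as follows. Put
$R=\epsilon/(\epsilon+2\cos\theta)$. Then $D'/2D=\ell(1+R)/2$ and
$\epsilon''/\epsilon'=\ell+\ell'/\ell$. From ii) and Eq.(\ref{eq:ell}),
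\begin{eqnarray}
\ell\Bigl(B-\frac3{16}R\ell\Bigr)
&\ge&\frac76L\ell-\frac{\ell^2}2-\ell'+\frac5{16}R\ell^2\nonumber\\
&\ge&\frac{L}{3m}+\frac23L^2-L'
+u\Bigl(\frac3m-4r_1-\frac L6\Bigr)+\frac5{16}R\ell^2 .
\label{eq:combine}
\end{eqnarray}
Now $L'\le L/m$ and $u\le L$. Also $4r_1-3/m\le L/10$: the left side is
positive only for $m>\sqrt3\pi$, where it is below $2/9\pi$ while $L>4/5$.
Equation (\ref{eq:dbounds}) gives $R\ge\tanh^2(m/2)\ge m^2/(4+m^2)$, and
$\ell\ge2/m$. The right side of Eq.(\ref{eq:combine}) is thus at least
\[
\frac25L^2-\frac{2L}{3m}+\frac5{16+4m^2}.
\]
For $m^2\le3/2$ this is positive, because $2L/3m\le2/9<5/22$. For
$m^2\ge3/2$ it is positive, because the first two terms sum to at least
$-5/18m^2$. Hence $B\ge3R\ell/16$, which is to say
$DB/\epsilon'\ge3\epsilon/16$.

By i) and ii), $\bar nn_w\ge\bar w\sin^2\theta$. With iv), the square
bracket in Eq.(\ref{eq:Q}) is therefore at least $\bar w\cos\theta$. Since
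$1-d^2\le\sin^2\theta$ and $m_c\ge\theta$,
\begin{equation}
Q\ge2\bar w\,\theta\cot\theta\ge2\bar w(1-t^2).
\label{eq:Qbound}
\end{equation}
The last step follows from the partial fraction expansion of the cotangent.
Inserting Eq.(\ref{eq:Qbound}) in Eq.(\ref{eq:C}) gives $C\ge\pi^3/18K$.

It remains to show that $C$ is finite and that the limit $\tau\to0$ may be
taken under the $y$ integral. The difficulty lies near $y=0$, where
trajectories graze a row of vortices and $m_c$ diverges. We suppress
numerical constants and write $\Lambda=\ln(1/y)$. For small $y$ we have
$\max w\lesssim y\Lambda$, and $V\gtrsim y/x^2$ for $y\le|x|\le1/2$.
Because $\cos X\ge(\theta^2-X^2)/\pi$, for $m\ge1$
\begin{equation}
d\ge\frac1\pi\int\!\!\int V(x_1)V(x_2)[\cosh m-\cosh m(1-2\zeta)]
\gtrsim e^m\,my\ln\frac1{my},
\label{eq:dlow}
\end{equation}
where $\zeta$ is the distance between $x_1$ and $x_2$ on the circle. The
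last form holds for $m\le1/8y$; for larger $m$, $d\gtrsim e^m$. Thus
$m_c\lesssim\Lambda$ and $e^{m_c}\lesssim1/y\Lambda^2$.

For an upper bound on $Q$, drop the negative term $-\epsilon''/\epsilon'$
in Eq.(\ref{eq:Q}). By Eq.(\ref{eq:series}), $\bar n$, $n_w/\max w$ and
their derivatives are $\lesssim\theta e^m$, and $z\le\max w$. By
Eq.(\ref{eq:ell}), $D/\epsilon'\le2/\ell\lesssim1$. Convexity of $d$ in
$m^2$ gives $\int dm/\sqrt{1-d^2}\lesssim m_c/\theta$. Hence
\[
Q\lesssim(\max w)\,m_ce^{2m_c}/\theta .
\]
This is bounded near $y=1/2$ and is $\lesssim1/y\Lambda^2$ near $y=0$, so
$C$ is finite. The same bound holds for $V+\mu$ when $|\mu|$ is less than a
small multiple of $\min(y,1/2-y)$. On that range of $y$, dominated
convergence gives $\mu^{-2}\int S\,dy\to\int Q\,dy$.

Two strips of width $O(\mu)$ are left. In them we use
$|S|\le(\max w)[A(\mu)-A(-\mu)]$, where $A=\int k\,dm$ and
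$k={\rm Im}\,\gamma(0^+)$ for $V+\mu$. In general
$|k|\lesssim\int|V+\mu|$, and $k=0$ for $m>\max|V+\mu|$. These facts show
that the strip at $y=1/2$ contributes $O(\mu^4)$. They also show that
$\int S\,dy$ grows at most polynomially at large $\mu$.

In the strip at $y=0$, the shift $\mu$ changes $d$ by at most
$\mu\sum_N m^NE_N|Z|/N!\lesssim\mu e^m/\sqrt{1+m}$. Let
$\Lambda_\mu=\ln(1/\mu)$. For $y>\mu/\Lambda_\mu^2$, Eq.(\ref{eq:dlow})
shows that $k$ still vanishes once $e^m\gg1/y\Lambda^2$. At smaller $m$ the
change in $k$ is bounded by a constant times the square root of the change
in $d$. Therefore $A(\mu)-A(-\mu)\lesssim\sqrt{\mu/y}\,\Lambda^{-5/4}$, and
this region contributes $O(\mu^2\Lambda_\mu^{-1/4})$. For
$y<\mu/\Lambda_\mu^2$, Eq.(\ref{eq:dlow}) gives
$|A|\lesssim\Lambda+(\mu/y)^{2/3}$, which contributes
$O(\mu^2\Lambda_\mu^{-5/3})$. Both are $o(\mu^2)$, and
Eq.(\ref{eq:main}) is proved.

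In ordinary units, warming from $T=0$ lowers
$\lambda_0^2/\lambda_{eff}^2$ by $C(a/\xi_0)(k_BT/\pi\Delta_0)^2$. Since
$F$ depends on $\tau$ alone, the linear Meissner-state law is recovered at
$k_BT\sim\hbar v_F/a$. This establishes, for our lattice, the behavior
which Wang and MacDonald inferred from their numerical results.

The separate approximations fare less well. For ${\bf G}$ along a node, the
non-local kernel of the relevant electrons reduces to the local one. It
gives $\phi=0$ and leaves a term linear in $T$ in $\lambda_{eff}$, contrary
to Eqs.(\ref{eq:main}) and (\ref{eq:phi}). The Doppler approximation has
the correct exponent, with $Q=\pi\bar w$ and $C=\pi^4/24K\simeq4.43$.
However, it replaces $A$ by $\pi\overline{V^2}/2$, so that
\[
\phi=\frac{\pi^2}4-1+\frac{\pi^2}2\sum_{l\ge1}
\Bigl[\frac{\coth^2\pi l}{1+4l^2}-\frac1{\sinh^2\pi l}\Bigr]\simeq3.20 .
\]
This exceeds the true value by about $60\%$ at least. Adding the two
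corrections gives the same number, so they are not additive.

Our analysis has limits. The exact value of $C$ requires a quadrature of
Eq.(\ref{eq:Q}), which we have not performed. At $T=0$ we have bounded the
four principal Fourier components, which carry $66\%$ of the London
variance, but not $F(0)$ as a whole. The positivity argument also depends
on the lattice geometry, and it does not decide the exponent for the
triangular lattice of Ref.~\cite{afa}.

A flattening of $\lambda_{eff}(T)$ at high fields has been seen by $\mu$SR
in YBa$_2$Cu$_3$O$_{6.95}$\cite{sonier}. Neutron scattering from
YBa$_2$Cu$_3$O$_7$ finds a nearly square lattice with the orientation
studied here at still higher fields\cite{brown}, where higher orders in
$\xi_0/a$ will affect the numbers. The principal form factor offers the
sharpest test. Our proof applies to it with $w$ replaced by $\sin2\pi y$,
and shows that $\phi$ increases as $\tau^2$ with a coefficient of at least
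$\pi(\pi^2-4)/6$. The non-local London model predicts that the same
reflection remains linear in $T$.

\begin{references}
\bibitem{yip} S. K. Yip and J. A. Sauls, Phys. Rev. Lett. {\bf 69}, 2264
(1992).
\bibitem{volovik} G. E. Volovik, JETP Lett. {\bf 58}, 469 (1993).
\bibitem{kosztin} I. Kosztin and A. J. Leggett, Phys. Rev. Lett. {\bf 79},
135 (1997).
\bibitem{wang} Y. Wang and A. H. MacDonald, cond-mat/9607094; Solid State
Commun. {\bf 109}, 289 (1999).
\bibitem{vekhter} I. Vekhter, J. P. Carbotte, and E. J. Nicol, Phys. Rev. B
{\bf 59}, 1417 (1999).
\bibitem{faa} M. Franz, I. Affleck, and M. H. S. Amin, Phys. Rev. Lett.
{\bf 79}, 1555 (1997).
\bibitem{aaf} M. H. S. Amin, I. Affleck, and M. Franz, Phys. Rev. B
{\bf 58}, 5848 (1998).
\bibitem{afa} M. H. S. Amin, M. Franz, and I. Affleck, Phys. Rev. Lett.
{\bf 84}, 5864 (2000).
\bibitem{ichioka} M. Ichioka, A. Hasegawa, and K. Machida, Phys. Rev. B
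{\bf 59}, 8902 (1999).
\bibitem{simon} S. H. Simon and P. A. Lee, Phys. Rev. Lett. {\bf 78}, 1548
(1997).
\bibitem{remark1} We take $a/\lambda_0\to0$ and $\xi_0/a\to0$ at fixed
$\tau$, and then $\tau\to0$. The vortex positions are prescribed, and we
neglect impurities and Zeeman splitting. At finite field the $T^2$ regime
needs $\tau\gg\xi_0/a$, so that the small angle between a trajectory and
the node can be ignored. It also needs $\tau\gg\Delta_0/E_F$, so that the
quantization of transverse motion is not resolved. For the band structure
at lower energies see M. Franz and Z. Te\v{s}anovi\'c, Phys. Rev. Lett.
{\bf 84}, 554 (2000), and D. Knapp, C. Kallin, and A. J. Berlinsky,
cond-mat/0011053.
\bibitem{eilenberger} G. Eilenberger, Z. Phys. {\bf 214}, 195 (1968).
\bibitem{melnikov} A. S. Mel'nikov, cond-mat/9806188.
\bibitem{maldague} This follows from the spectral representation of $g$.
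The same device is used for the electron gas by P. F. Maldague, Surf. Sci.
{\bf 73}, 296 (1978).
\bibitem{calogero} F. Calogero, Commun. Math. Phys. {\bf 1}, 80 (1965);
J. H. E. Cohn, J. London Math. Soc. {\bf 40}, 523 (1965).
\bibitem{sonier} J. E. Sonier {\it et al.}, Phys. Rev. Lett. {\bf 83}, 4156
(1999).
\bibitem{brown} S. P. Brown {\it et al.}, Phys. Rev. Lett. {\bf 92}, 067004
(2004).
\end{references}
\end{document}
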